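\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\conv}{\operatorname{conv}}

\title[Comparing integer points in dilated polytopes]
{On comparing the numbers of integer points\\ in dilated irrational polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no algorithm decides, for convex polytopes $P,Q\subset\R^8$ with
vertex coordinates in $\Q(\sqrt2)$, whether $tP$ contains at least as many integer
points as $tQ$ for every $t\in\N$. The same holds over every real quadratic field,
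even when $Q$ is an integer polytope. We also show that every recursively enumerable
set of positive integers is the set of positive values of a difference of two
Ehrhart functions in dimension $12$.
\end{abstract}

\maketitle

\section{Introduction}

The number of integer points in the dilation $tP$ of a rational polytope is a
quasi-polynomial in $t$. A question about all dilations at once thus usually comes
down to a finite computation. That computation may be long: Nguyen and Pak~\cite{NP}
proved that such questions can be \textsf{NP}-hard in dimension $6$, by writing a
quadratic Diophantine problem as a sum of products of integer point counts.

For irrational polytopes there is no comparable structure theorem. The case of
quadratic irrational coordinates has been studied for a century, and it looks tame.
Continued fractions are periodic there, and first-order statements about integer
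points are decidable (see $\S$\ref{ss:history}).

In this paper we extend the encoding of Nguyen and Pak from a finite range of
dilations to all of them, and from one quadratic equation to arbitrary Diophantine
equations. It follows that the counting functions of quadratic irrational polytopes
cannot be compared by any algorithm.

\subsection{Comparison of polytopes}
Fix a real quadratic field $\K=\Q(\sqrt D)$. A \emph{$\K$-polytope} is a convex
polytope with vertices in $\K^d$, and an \emph{integer polytope} is one with vertices
in $\Z^d$. The \emph{Ehrhart function} of $P$ is
$$
f_P(t):=\#(tP\cap\Z^d),\qquad t\in\N=\{0,1,2,\dots\}.
$$
We study the following problem.

\medskip
\begin{tabular}{ll}
\multicolumn{2}{l}{\textsc{Ehrhart Comparison}}\\
\textbf{Input:} & $\K$-polytopes $P,Q\subset\R^d$.\\
\textbf{Decide:} & Is $f_P(t)\ge f_Q(t)$ for all $t\in\N$?
\end{tabular}
\medskip

\noindent
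A planar case of it is central in symplectic geometry. Let
$T(a,b)=\{x,y\ge0,\ ax+by\le1\}$, and let $a',b'$ be positive integers. By McDuff's
theorem~\cite{McD}, the open ellipsoid $E(a,b)$ embeds symplectically in $E(a',b')$
if and only if $f_{T(a,b)}\ge f_{T(a',b')}$, see~\cite{CK}. The critical parameters
in this theory are often quadratic irrationals~\cite{MS}.

For rational polytopes \textsc{Ehrhart Comparison} is decidable. To our knowledge its
decidability has been open over every larger field, although we have not seen the
question asked in print in this generality. We answer it for all quadratic fields.

\begin{thm}\label{th:main}
For every real quadratic field $\K$ and every $d\ge8$, \textsc{Ehrhart Comparison}
is undecidable. This remains true if $Q$ is an integer polytope and we are promised
that $f_P(t)\ge f_Q(t)-1$ for all $t$. It also remains true if the inequality is only
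required for sufficiently large $t$.
\end{thm}

In particular, one cannot decide whether $f_P$ is bounded below by a given
polynomial. If both polytopes may be irrational, we can bound their combinatorial
complexity as well:

\begin{thm}\label{th:facets}
For every real quadratic field $\K$ and every $d\ge8$, there is a constant $m$ such
that \textsc{Ehrhart Comparison} is undecidable for polytopes with at most $m$ facets.
\end{thm}

In contrast, the \emph{identity} $f_P=f_Q$ can be decided in every dimension, see
Proposition~\ref{p:equal}.

\subsection{Values of Ehrhart functions}
Undecidability is already visible in a single pair of polytopes.

\begin{thm}\label{th:re}
Let $S\subseteq\Z_+$ be recursively enumerable. There are a $\K$-polytope
$P\subset\R^{12}$ and an integer polytope $Q\subset\R^{12}$ such that $S$ is the set
of positive values of $f_P-f_Q$.
\end{thm}

For example, the positive values of $f_P-f_Q$ can be exactly the primes.

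\subsection{Fluctuations of Ehrhart functions}
Call $\beta\in\K$ a \emph{slope} if $\beta\ge0$ and $\beta$ is either an integer or
irrational. For a slope $\beta$, let
$$
\psi_\beta(s):=\lceil\beta s\rceil,\qquad
\sigma_\beta(s):=\sum_{n=1}^{s}\lceil\beta n\rceil\qquad(s\in\N).
$$
A \emph{ceiling sum} is an integer linear combination of the function $s\mapsto s$
and finitely many functions $\sigma_\beta$. Every polynomial in ceiling sums occurs
as the deviation of an Ehrhart function from an Ehrhart polynomial:

\begin{thm}\label{th:fluct}
Let $X=(X_1,\dots,X_k)$ be ceiling sums. Let $G\in\Z[x_1,\dots,x_k]$ have degree at
most $r$, where $r\ge2$, and suppose $G(0)=0$. For every $d\ge2r$ one can compute a
$\K$-polytope $P$ and an integer polytope $Q$, both of dimension $d$, such that
$$
f_P(t)-f_Q(t)=G\bigl(X(t)\bigr)\quad\text{for all } t\in\N.
$$
\end{thm}

The second ingredient turns the one parameter $t$ into any number of independent
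integer variables.

\begin{thm}\label{th:walk}
For every $k\ge1$ one can compute ceiling sums $X=(X_1,\dots,X_k)$ such that every
vector of $\Z^k$ equals $X(t)$ for infinitely many $t\in\N$.
\end{thm}

\begin{cor}\label{c:values}
For $G$ and $d$ as in Theorem~\ref{th:fluct}, one can compute a $\K$-polytope $P$
and an integer polytope $Q$ in $\R^d$ such that the set of values of $f_P-f_Q$ is
$G(\Z^k)$. Each value is taken infinitely often.
\end{cor}

\begin{proof}
Apply Theorem~\ref{th:fluct} to the ceiling sums of Theorem~\ref{th:walk}.
\end{proof}

The plan of the proof of Theorem~\ref{th:fluct} is taken from~\cite{NP}. Rounded
linear functions count integer points in planar pieces, fiber products multiply the
counts, an algebraic identity removes the negative signs, and all pieces are merged
into one convex polytope. In~\cite{NP} the pieces are merged by a convex hull. This
makes the counts add under translation, and dilation imitates translation on a finite
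interval of $t$ only. We instead cut the pieces out of one large prism, so that the
counts add for every $t$.

\subsection{Historical overview}\label{ss:history}
Integer points in irrational triangles, and with them the sums $\sigma_\beta$, were
studied by Hardy and Littlewood~\cite{HL} and by Ostrowski~\cite{Ost}. Beck's
monograph~\cite{Beck} treats the quadratic case in depth. For higher dimensions
see~\cite{Bor,GW}. Cristofaro-Gardiner, Li and Stanley~\cite{CLS} found irrational
triangles whose Ehrhart functions are polynomials. For the rational theory we refer
to~\cite{BR}.

On the algorithmic side, Hieronymi~\cite{Hie} proved that the first-order theory of
$(\R,<,+,\Z,\alpha\Z)$ is decidable for quadratic $\alpha$. Hieronymi, Nguyen and
Pak~\cite{HNP} determined much about its complexity, and obtained undecidability for
Presburger arithmetic with multiplication by a non-quadratic irrational. Those
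results use alternating quantifiers and do not involve counting.

Two undecidability results for sequences are close to ours in spirit. Krenn and
Shallit~\cite{KS} reduce Hilbert's tenth problem to questions about $k$-regular
sequences, using digit counts as the unknowns. Our sums $X_j$ play the part of their
digit counts. Adamczewski and Konieczny~\cite{AK} prove undecidability for
generalized polynomials, where the rounding operations may be nested. Neither paper
concerns convex polytopes. The strongest earlier statement of the type of
Theorem~\ref{th:fluct} that we know is~\cite[Thm.~1.5]{NP}. It realizes a given
quasi-polynomial, up to a shift and an additive constant, on a given finite interval.

\subsection{Notation}
We write $\Z_+=\{1,2,\dots\}$, and $e_1,e_2,\dots$ for the standard basis vectors.
The distance from $\xi\in\R$ to the nearest integer is $\|\xi\|$. An affine map or
coordinate system is \emph{unimodular} if it identifies the integer lattices. Such
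maps preserve Ehrhart functions. A \emph{signed sum} is a finite sum with
coefficients $\pm1$, with repetitions allowed.

\section{Proof of Theorem~\ref{th:fluct}}\label{s:fluct}

\subsection{General setup}\label{ss:setup}
For $s\ge1$ let $Y(s):=X(s)-X(s-1)$. Each coordinate $Y_j$ is an integer combination
of the constant $1$ and functions $\psi_\beta$. Each $X_j$ is an integer combination
of $\psi_1$ and functions $\sigma_\beta$. Put
$$
h(s):=G\bigl(X(s)\bigr)-G\bigl(X(s)-Y(s)\bigr).
$$
Since $X(0)=0$ and $G(0)=0$, we have
\begin{equation}\label{eq:tele}
G\bigl(X(t)\bigr)=\sum_{s=1}^{t}h(s).
\end{equation}
As a polynomial in the $X_j$ and $Y_j$, the function $h$ has degree at most $r$, and
each of its monomials contains some $Y_j$. Hence $h$ is a signed sum of \emph{terms}.
By a term we mean a product of $\mu$ functions $\sigma_\beta$ and $\nu$ functions
$\psi_\beta$, with possibly different slopes, where
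\begin{equation}\label{eq:weight}
2\mu\le d-2\qquad\text{and}\qquad 2\mu+\nu\le d-1.
\end{equation}

Let $c\ge3$ be any integer that is at least as large as all slopes in these terms.

\subsection{The strip construction}\label{ss:strip}
Let $L\ge1$ be an integer. On the plane with coordinates $(u,w)$ define
$\lambda_i:=w-iu+c\binom{i+1}{2}$, and let
$$
\Pi:=\bigl\{\lambda_0,\dots,\lambda_L\ge0,\quad 0\le u\le(L+1)c,\quad
w\le(L+1)^2c\bigr\}.
$$
This is an integer polygon. Its lower vertices are $v_i=\bigl(ic,\,c\binom i2\bigr)$
for $0\le i\le L+1$, and the edge $v_iv_{i+1}$ lies on the line $\lambda_i=0$. We have
\begin{equation}\label{eq:lambda}
\lambda_{i-1}-\lambda_i=u-ic,\qquad \lambda_{i-1}+\lambda_{i+1}=2\lambda_i+c .
\end{equation}
Our polytopes are cut out of the prism
$$
\Omega:=\Pi\times[0,c]^{d-2},
$$
whose last coordinates we call $y_2,\dots,y_{d-1}$. For $1\le i\le L$, set
$y_1:=\lambda_{i-1}$ and $z:=\lambda_i$. We call $(y_1,\dots,y_{d-1},z)$ the
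\emph{$i$-th coordinates}. They are unimodular, their origin is the vertex $(v_i,0)$,
and they are nonnegative on $\Omega$.

For $1\le i\le L-1$, the \emph{$i$-th strip} is $\Omega\cap\{z\le1\}$. It is given by
\begin{equation}\label{eq:strip}
0\le z\le1,\qquad 0\le y_1\le c+2z,\qquad 0\le y_2,\dots,y_{d-1}\le c .
\end{equation}
Indeed, $y_1\le c+2z$ is the inequality $\lambda_{i+1}\ge0$, by~\eqref{eq:lambda}.
Conversely, the four vertices of the trapezoid in the $(y_1,z)$-plane lie on the
lower boundary of $\Pi$. The $i$-th strip lies over the interval
$ic-1\le u\le(i+1)c+1$. Since $c\ge3$, the strips with odd $i$ are pairwise disjoint.

A \emph{pattern} $\pi$ is a partition of $\{1,\dots,d-1\}$ into blocks of size one or
two, in which $\{1\}$ is a block, together with a slope $\beta\le c$ for each block.
To \emph{cut the $i$-th strip by $\pi$} means to impose one inequality per block, in
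the $i$-th coordinates:
\begin{equation}\label{eq:cut}
\begin{aligned}
y_a&\ge\beta(1-z)&&\text{for a block }\{a\},\\
y_b&\ge\beta(1-z-y_a)&&\text{for a block }\{a<b\}.
\end{aligned}
\end{equation}
These inequalities hold at all points of $\Omega$ with $z\ge1$. So the cut removes
points from the $i$-th strip only.

For a block $J$ with slope $\beta$, put $\rho_J:=\psi_\beta$ if $|J|=1$, and
$\rho_J:=\sigma_\beta$ if $|J|=2$. Let
$$
A_1:=ct+2(t-s)+1,\qquad A_a:=ct+1\ \ (a\ge2),\qquad A_J:=\prod_{a\in J}A_a ,
$$
and define
\begin{equation}\label{eq:W}
W_\pi(t):=\sum_{s=1}^{t}\Bigl[\ \prod_J\bigl(A_J-\rho_J(s)\bigr)-\prod_JA_J\Bigr].
\end{equation}
Note that $W_\pi$ does not depend on $i$ or $L$.

\begin{lemma}\label{l:cut}
Let $\pi_1,\dots,\pi_M$ be patterns and let $L\ge2M$. Obtain $P$ from $\Omega$ by
cutting strip $2l-1$ by $\pi_l$, for $l=1,\dots,M$. Then $P$ is a $d$-dimensional
$\K$-polytope with at most $L+2d+M(d-1)$ facets, and
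$$
f_P=f_\Omega+W_{\pi_1}+\dots+W_{\pi_M}.
$$
\end{lemma}

\begin{proof}
The prism has $L+2d$ facets, and each cut adds at most $d-1$ linear inequalities with
coefficients in $\K$. The part of $\Omega$ with $u<c-1$ is untouched, so $\dim P=d$.
The strips are disjoint, so it suffices to treat one cut. We may assume $t\ge1$.

In $t\Omega$, the constant terms of~\eqref{eq:strip} and~\eqref{eq:cut} are
multiplied by $t$. The integer points that can be removed have $z=t-s$ with
$1\le s\le t$. For a fixed $s$ they form a box, in which $y_a$ takes $A_a$
consecutive values starting at $0$.

A block $\{a\}$ imposes $y_a\ge\beta s$. This excludes $\lceil\beta s\rceil$ values
of $y_a$, all inside the box since $\beta s\le ct$. A block $\{a<b\}$ imposes
$y_b\ge\beta(s-y_a)$. This excludes
$\sum_{y_a=0}^{s-1}\lceil\beta(s-y_a)\rceil=\sigma_\beta(s)$ pairs, again all inside
the box. Different blocks involve different coordinates. Thus
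$\prod_J(A_J-\rho_J(s))$ of the $\prod_JA_J$ points remain.
\end{proof}

\subsection{Products and signs}
The factors $A_J$ in~\eqref{eq:W} can be removed by inclusion and exclusion.

\begin{lemma}\label{l:prod}
For every term $\tau$ with slopes at most $c$, the function
$t\mapsto\sum_{s=1}^t\tau(s)$ is a signed sum of at most $6^{d-1}$ functions $W_\pi$.
\end{lemma}

\begin{proof}
Fix an irrational $\gamma\in\K$ with $0<\gamma<1$. For all $s\ge1$,
$$
1=\psi_\gamma(s)+\psi_{c-\gamma}(s)-\psi_c(s).
$$
Multiply $\tau$ by this identity $d-1-2\mu-\nu$ times. This writes $\tau$ as a signed
sum of at most $3^{d-1}$ terms with $2\mu+\nu=d-1$. By~\eqref{eq:weight} each of them
has $\nu\ge1$, so it equals $\prod_J\rho_J$ for some pattern $\pi$.

For a set $I$ of blocks, let $\pi_I$ be obtained from $\pi$ by changing all slopes
outside $I$ to $0$. Expanding $\rho_J=A_J-(A_J-\rho_J)$ gives
$$
\prod_J\rho_J=\sum_I(-1)^{|I|}\prod_{J\in I}(A_J-\rho_J)\prod_{J\notin I}A_J .
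$$
Since $\sum_I(-1)^{|I|}=0$, the sum of this expression over $1\le s\le t$ equals
$\sum_I(-1)^{|I|}W_{\pi_I}(t)$.
\end{proof}

Lemma~\ref{l:cut} adds the functions $W_\pi$ with positive signs only. The next lemma
reverses a sign at the cost of a polynomial.

\begin{lemma}\label{l:neg}
For a set $I$ of blocks of a pattern $\pi$, let $\pi^I$ be obtained by changing the
slope $\beta$ of each block in $I$ to $c-\beta$. Then $\sum_IW_{\pi^I}$ agrees on
$\N$ with a polynomial of degree at most $d$.
\end{lemma}

\begin{proof}
Let $\bar\rho_J$ be the function attached to $J$ when its slope is changed, and let
$n$ be the number of blocks. Then
$$
\sum_IW_{\pi^I}(t)=\sum_{s=1}^t\Bigl[\ \prod_J\bigl(2A_J-\rho_J(s)-\bar\rho_J(s)\bigr)
-2^n\prod_JA_J\Bigr].
$$
For $s\ge1$, the sum $\psi_\beta(s)+\psi_{c-\beta}(s)$ equals $cs$ if $\beta$ is an
integer, and $cs+1$ if $\beta$ is irrational. Hence $\rho_J+\bar\rho_J$ is a
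polynomial in $s$ of degree $|J|$. The summand is therefore a polynomial in $(s,t)$
of degree at most $d-1$.
\end{proof}

\subsection{Polynomial corrections}\label{ss:poly}
Polynomials can be absorbed by integer polytopes. Let $O=\R_{\ge0}^d$. A
\emph{truncation} of $O$ is a convex polyhedron $O'\subseteq O$ with integer vertices
such that $O\setminus O'$ is bounded. For $0\le j\le d-1$, define $E_j$ by
$$
\sum_{t\ge0}E_j(t)\,x^t=\frac{x\,(1+x+\dots+x^j)}{(1-x)^{d+1}} .
$$
Let $R$ be an integer-valued polynomial of degree at most $d$ with $R(0)=0$. Its
generating function has denominator $(1-x)^{d+1}$ and a numerator in $x\Z[x]$ of
degree at most $d$. Hence $R$ is a signed sum of the functions $E_j$.

\begin{lemma}\label{l:cap}
For $0\le j\le d-1$ one can construct truncations $O_j\supset O_j'$ of $O$ such that
$tO_j\setminus tO_j'$ contains exactly $E_j(t)$ integer points for all $t\ge1$.
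\end{lemma}

\begin{proof}
Let $B=\conv\{e_1,\dots,e_{d-1},-(e_1+\dots+e_j)\}\subset\R^{d-1}$. This is an
iterated lattice pyramid over the standard reflexive $j$-simplex, so
$$
\sum_{s\ge0}f_B(s)\,x^s=\frac{1+x+\dots+x^j}{(1-x)^d},
$$
see e.g.~\cite{BR}. Place $B$ at height $1$ in $\R^d$. Let $C$ be the cone over $B$
with apex $0$, and let $T=\conv(0,B)$.

Since $B$ contains $0,e_1,\dots,e_{d-1}$, the cone $C$ contains a basis of $\Z^d$.
Multiply this basis by a unimodular matrix with positive entries, such as
$(\min\{a,b\})_{a,b}$. We obtain a basis $g_1,\dots,g_d$ of $\Z^d$ in the interior of
$C$. For a large integer $N$, the cone
$$
\widetilde O:=\bigl\{\xi_1g_1+\dots+\xi_dg_d\ :\ \xi_1,\dots,\xi_d\ge-N\bigr\}
$$
contains $T$. It is unimodularly equivalent to $O$, so we may work with it in place
of $O$. Every facet functional of $C$ is positive on all $g_i$, so
$\widetilde O\setminus C$ is bounded. Put
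$$
O_j:=\conv\bigl(\widetilde O\cap C\cap\Z^d\bigr),\qquad
O_j':=\conv\bigl(\widetilde O\cap C\cap\Z^d\setminus\{0\}\bigr).
$$
Both omit only finitely many integer points of $\widetilde O$, and so both are
truncations.

The set $O_j'$ contains $B$ and lies at height at least $1$. A segment from $0$ to a
point of $O_j'$ meets $B$, so it lies in $T\cup O_j'$. Hence
$O_j\setminus O_j'=T\setminus B$. The $t$-th dilation of this set contains
$\sum_{s=0}^{t-1}f_B(s)=E_j(t)$ integer points.
\end{proof}

Let $c_0=c_0(d)$ be a positive integer such that every point of each
$O\setminus O_j'$ has coordinate sum less than $c_0$.

\subsection{Assembling the polytopes}
Choose $c$ as in $\S$\ref{ss:setup}, with $c>3c_0$. By~\eqref{eq:tele} and
Lemma~\ref{l:prod}, the function $G(X(t))$ is a signed sum of functions $W_\pi$. By
Lemma~\ref{l:neg}, each $-W_\pi$ equals $\sum_{I\ne\varnothing}W_{\pi^I}$ plus a
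polynomial. Therefore
$$
G\bigl(X(t)\bigr)=W_{\pi_1}(t)+\dots+W_{\pi_M}(t)+R(t)
$$
for some patterns $\pi_l$ and a polynomial $R$ of degree at most $d$. All other
functions in this identity are integer-valued and vanish at $0$, so the same holds
for $R$. By $\S$\ref{ss:poly} we can write
$$
R=\varepsilon_1E_{j_1}+\dots+\varepsilon_{M'}E_{j_{M'}},\qquad\varepsilon_l=\pm1 .
$$

Take $L=2M+M'+1$, and start with $P=Q=\Omega$. First cut the strips $1,3,\dots,2M-1$
of $P$ by $\pi_1,\dots,\pi_M$. Then, for $l=1,\dots,M'$, use the $(2M+l)$-th
coordinates to do the following. If $\varepsilon_l=1$, intersect $P$ with $O_{j_l}$
and $Q$ with $O'_{j_l}$. If $\varepsilon_l=-1$, intersect $P$ with $O'_{j_l}$ and $Q$
with $O_{j_l}$.

We check that these operations do not interfere. In the $i$-th coordinates, $\Omega$
lies in $O$ and contains $c$ times each basis vector. So $\Omega$ coincides with $O$
where the coordinate sum is at most $c$. A truncation changes only the region where
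this sum is less than $c_0$, and by~\eqref{eq:lambda} that region lies over
$|u-ic|<c_0$. These regions are disjoint from each other. They are also disjoint from
the strips in use, which lie over $u\le2Mc+1$.

Consequently, every vertex of $Q$ is a vertex of $\Omega$ or of one of the
truncations, so $Q$ is an integer polytope. Both polytopes contain
$\Omega\cap\{u<c-1\}$, so both have dimension $d$. By Lemmas~\ref{l:cut}
and~\ref{l:cap},
$$
f_P(t)-f_Q(t)=\sum_{l=1}^{M}W_{\pi_l}(t)+\sum_{l=1}^{M'}\varepsilon_lE_{j_l}(t)
=G\bigl(X(t)\bigr)
$$
for $t\ge1$. For $t=0$ both sides vanish. Every step above is effective.
\hfill$\square$

\section{Proof of Theorem~\ref{th:walk}}\label{s:walk}

We take for $X$ the sums of a step function along an irrational rotation. We evaluate
them at denominators of good rational approximations, and then add the resulting
vectors. This last step is modeled on the method of essential values for cocycles,
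see~\cite{Sch}.

\subsection{The step functions}
For $1\le j\le k$, let
$$
d_j^{\pm}:=j\,(2k)!\pm1,\qquad D_j:=d_j^-d_j^+,\qquad m:=D_1\cdots D_k,\qquad
m_j:=m/D_j .
$$
The numbers $D_j$ are pairwise coprime. Indeed, a common prime factor of $D_i$ and
$D_j$ with $i<j$ is prime to $(2k)!$, yet it divides $(j-i)(j+i)$, which is
impossible. Define
$$
F_j(\xi):=\lceil d_j^-\xi\rceil-\lceil d_j^+\xi\rceil+2\lceil\xi\rceil-1 .
$$
Since $d_j^+-d_j^-=2$, the function $F_j$ has period $1$. It is constant near every
irrational point. For a positive irrational $\alpha\in\K$, to be chosen below, put
\begin{equation}\label{eq:X}
X_j(t):=\sum_{n=1}^tF_j(n\alpha)
=\sigma_{d_j^-\alpha}(t)-\sigma_{d_j^+\alpha}(t)+2\sigma_\alpha(t)-t .
\end{equation}
These are ceiling sums.

\begin{lemma}\label{l:unit}
Let $p,q$ be coprime integers with $q\ge1$ and $q\equiv m_l\pmod m$. Suppose that
$\delta:=q\alpha-p$ satisfies $|\delta|<1/(mq)$, and let $\varepsilon=\pm1$ be its
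sign. Then $X(q)=\varepsilon e_l$.
\end{lemma}

\begin{proof}
Let $b$ be an integer with $1\le b\le m$, and let $g=\gcd(b,q)=\gcd(bp,q)$. For
$1\le n\le q$ we have
$$
bn\alpha=\frac{bnp}{q}+\frac{bn\delta}{q},\qquad
0<\Bigl|\frac{bn\delta}{q}\Bigr|<\frac1q .
$$
So $\lceil bn\alpha\rceil=\lceil bnp/q\rceil$, except when $\delta>0$ and $bnp/q$ is
an integer. In that case the left side is larger by one.

Modulo $1$, the numbers $bnp/q$ run $g$ times through the multiples of $g/q$. Hence
exactly $g$ of them are integers, and
$$
\sum_{n=1}^q\Bigl\lceil\frac{bnp}{q}\Bigr\rceil=\frac{bp(q+1)}{2}+\frac{q-g}{2}.
$$
It follows that
$$
\sigma_{b\alpha}(q)=\tfrac12\bigl(bp(q+1)+q+\varepsilon\gcd(b,q)\bigr).
$$
Substituting this into~\eqref{eq:X} for $b=d_j^-,\,d_j^+,\,1$, we get
$$
X_j(q)=\frac{\varepsilon}{2}\Bigl(\gcd(d_j^-,q)-\gcd(d_j^+,q)+2\Bigr).
$$
If $j=l$, then $q$ is prime to $D_j$ and $X_j(q)=\varepsilon$. If $j\ne l$, then
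$D_j$ divides $q$ and $X_j(q)=0$.
\end{proof}

\subsection{The choice of $\alpha$}
We use standard facts on continued fractions, see e.g.~\cite{RS}. Let $p_n/q_n$ be
the convergents of $\alpha=[a_0;a_1,a_2,\dots]$. Then $q_{-1}=0$, $q_0=1$, and
$q_{n+1}=a_{n+1}q_n+q_{n-1}$. The number $q_n\alpha-p_n$ has sign $(-1)^n$ and
absolute value less than $1/(a_{n+1}q_n)$. By a theorem of Galois, the expansion of a
quadratic irrational $\alpha>1$ is purely periodic if its conjugate lies in $(-1,0)$.

\begin{lemma}\label{l:alpha}
One can compute an irrational $\alpha\in\K$, $\alpha>1$, with the following property.
For each $l\le k$ and each $\varepsilon=\pm1$, there are infinitely many $n$ with
$$
q_n\equiv m_l\pmod m,\qquad a_{n+1}\ge m,\qquad(-1)^n=\varepsilon .
$$
\end{lemma}

\begin{proof}
Choose $a_0,\dots,a_{6k}\in[m,2m)$ so that the residues of $q_0,\dots,q_{6k}$ modulo
$m$ are
$$
1,\quad m_1,1,1,\ m_1,1,1,\quad m_2,1,1,\ m_2,1,1,\quad\dots,\quad
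m_k,1,1,\ m_k,1,1 .
$$
This can be done one step at a time. If $q_n\equiv1$, then a suitable $a_{n+1}$ gives
$q_{n+1}$ any residue. Otherwise $q_{n-1}\equiv1$, and $a_{n+1}=m$ gives the required
residue $q_{n+1}\equiv1$. Each $m_l$ occurs at two indices that differ by $3$. So for
each $l$ and $\varepsilon$, some $n<6k$ satisfies the three conditions.

The real numbers whose expansion begins with $a_0,\dots,a_{6k}$ include an open
interval $U\subset(1,\infty)$. The pairs $(a+b\sqrt D,\,a-b\sqrt D)$ with $a,b\in\Q$
are dense in $\R^2$. A search therefore finds $\alpha\in\K\cap U$ whose conjugate
lies in $(-1,0)$. This $\alpha$ is irrational, with a purely periodic expansion. Let
$$
M_n:=\begin{pmatrix}a_0&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}a_n&1\\1&0\end{pmatrix}
=\begin{pmatrix}p_n&p_{n-1}\\q_n&q_{n-1}\end{pmatrix}.
$$
If $N$ is a multiple of the period, then $M_{n+N}=M_{N-1}M_n$ for all $n$. The group
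$\mathrm{GL}_2(\Z/m\Z)$ is finite, so we can take such an $N$ that is even and has
$M_{N-1}$ congruent to the identity modulo $m$. The three conditions are then
preserved under $n\mapsto n+N$.
\end{proof}

\subsection{Reaching every vector}
Fix $\alpha$ as in Lemma~\ref{l:alpha}. By Lemma~\ref{l:unit}, each vector $\pm e_l$
equals $X(q)$ for infinitely many denominators $q=q_n$. Along these denominators,
$\|q\alpha\|\to0$.

Suppose that $v=X(t)$. Every $F_j$ is periodic and is constant near each of the
points $\alpha,2\alpha,\dots,t\alpha$. So if $\|q\alpha\|$ is small enough, then
$$
X_j(q+t)=X_j(q)+\sum_{n=1}^tF_j(n\alpha+q\alpha)=X_j(q)+X_j(t)
$$
for all $j$. Thus each vector $v\pm e_l$ is a value of $X$ at infinitely many
arguments. Starting from $X(0)=0$, we reach every vector of $\Z^k$ in a positive
number of such steps. \hfill$\square$

\section{Applications}\label{s:app}

We use the Davis--Putnam--Robinson--Matiyasevich theorem in the following form,
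see~\cite{Mat}. For every recursively enumerable $S\subseteq\Z_+$ there are
polynomials $g_1,\dots,g_n\in\Z[x_1,\dots,x_k]$ of degree at most $2$ such that, for
all $N\in\Z_+$,
\begin{equation}\label{eq:dprm}
N\in S\quad\Longleftrightarrow\quad
\exists\,x\in\Z^k:\ \ x_1=N,\ \ g_1(x)=\dots=g_n(x)=0 .
\end{equation}
The degree is reduced to $2$ in the usual way, by introducing a variable for each
intermediate product. Since $S$ need not be recursive, it is undecidable whether a
system of equations of degree at most $2$ has an integer solution.

\subsection{Proof of Theorem~\ref{th:main}}\label{ss:main}
Let $g_1=\dots=g_n=0$ be such a system. Take a new variable $x_0$, and obtain
$\tilde g_i$ from $g_i$ by multiplying its constant term by $x_0$. Put
\begin{equation}\label{eq:G}
G:=(x_0-1)^2+\tilde g_1^{\,2}+\dots+\tilde g_n^{\,2}-1 .
\end{equation}
Then $\deg G\le4$, $G(0)=0$ and $G\ge-1$. Moreover, $G$ takes the value $-1$ on
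$\Z^{k+1}$ if and only if the system has an integer solution.

Apply Corollary~\ref{c:values} with $r=4$. We obtain a $\K$-polytope $P$ and an
integer polytope $Q$ in $\R^d$ with $f_P\ge f_Q-1$. If the system has no solution,
then $f_P(t)\ge f_Q(t)$ for all $t$. If it has one, then $f_P(t)<f_Q(t)$ for
infinitely many $t$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:facets}}
Here the input will change one slope and none of the coefficients. Fix a
non-recursive set $S$ as in~\eqref{eq:dprm}, and let $G$ be the corresponding
polynomial~\eqref{eq:G}. Fix ceiling sums $X=(X_0,\dots,X_k)$ from
Theorem~\ref{th:walk}. For $N\in\Z_+$, define
$$
H_N(t):=G\bigl(X(t)\bigr)+\bigl(\sigma_N(t)-X_1(t)\,\sigma_1(t)\bigr)^2 .
$$
We have $\sigma_N=N\sigma_1$, and $\sigma_1(t)>0$ for $t\ge1$. So for $t\ge1$, the
inequality $H_N(t)<0$ holds exactly when $G(X(t))=-1$ and $X_1(t)=N$. Also
$H_N(0)=0$. By Theorem~\ref{th:walk} and~\eqref{eq:dprm}, the function $H_N$ takes a
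negative value if and only if $N\in S$.

Now $H_N$ is a fixed polynomial of degree $4$, without constant term, evaluated at
the ceiling sums $X_0,\dots,X_k,\sigma_1,\sigma_N$. The number of terms produced in
$\S$\ref{ss:setup} is therefore bounded independently of $N$. By Lemma~\ref{l:prod},
we can compute patterns with
$$
H_N=\sum_{l=1}^{M}W_{\pi_l}-\sum_{l=1}^{M'}W_{\pi'_l},
$$
where $M$ and $M'$ are bounded independently of $N$. Take $L=2(M+M')+1$. Cut $\Omega$
by the patterns $\pi_l$ to get $P$, and by the patterns $\pi'_l$ to get $Q$. By
Lemma~\ref{l:cut}, both polytopes have a bounded number of facets, and
$f_P-f_Q=H_N$. \hfill$\square$

\subsection{Proof of Theorem~\ref{th:re}}
We use a variant of Putnam's trick~\cite{Put}. With $g_1,\dots,g_n$ as
in~\eqref{eq:dprm}, let
$$
G:=x_1-x_1^2\,\bigl(g_1^2+\dots+g_n^2\bigr).
$$
Then $\deg G\le6$ and $G(0)=0$. Let $x\in\Z^k$. If $x_1\le0$, or if some
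$g_i(x)\ne0$, then $G(x)\le0$. Otherwise $G(x)=x_1\in S$, and every element of $S$
arises in this way. Apply Corollary~\ref{c:values} with $r=6$ and $d=12$.
\hfill$\square$

\section{Decidable cases}\label{s:dec}

Theorem~\ref{th:main} needs both the irrational coordinates and the inequality sign.
The two propositions below are routine consequences of known results, and we include
them for contrast.

\begin{prop}
For rational polytopes, \textsc{Ehrhart Comparison} is decidable.
\end{prop}

\begin{proof}
Let $N$ be a common denominator of the vertices of $P$ and $Q$. On each residue class
modulo $N$, the function $f_P-f_Q$ is a polynomial of degree at most $d$,
see~\cite{BR}. It can be found by interpolation. A nonzero polynomial has constant
sign beyond a computable bound, which leaves finitely many values to check.
\end{proof}

\begin{prop}\label{p:equal}
For $\K$-polytopes $P$ and $Q$, it is decidable whether $f_P(t)=f_Q(t)$ for all
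$t\in\N$.
\end{prop}

\begin{proof}
After an integer translation, both polytopes lie in a cube $[0,c]^d$. Each inequality
defining $tP$ can be written as $A\le B\sqrt D$, where $A$ and $B$ are integer linear
forms in $(t,x)$. So the relation $x\in tP$ is first-order definable in
$(\N,+,n\mapsto\lfloor n\sqrt D\rfloor)$. By~\cite{HT,SSZ}, there is an Ostrowski
numeration system in which every such relation is recognized by a deterministic
finite automaton, computable from the formula. The automaton reads the digits of all
arguments in parallel, padded with leading zeros.

The place values at least double every two steps. Hence there is a computable $C$
such that no integer up to $ct$ is more than $C$ digits longer than $t$. Let
$\mathcal L$ be the regular language of representations that begin with $C$ zeros. If
$\omega\in\mathcal L$ represents $t$, then $f_P(t)$ is the number of accepting paths
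whose first track reads $\omega$. The same applies to $Q$.

Thus $\omega\mapsto f_P(t)-f_Q(t)$, extended by zero outside $\mathcal L$, is a
rational series with a computable linear representation. A series with a
representation of dimension $n$ is zero if and only if it vanishes on all words of
length less than $n$, see~\cite{BeR}.
\end{proof}

\section{Final remarks and open problems}

\subsection{}
A violation of $f_P\ge f_Q$ can be found by search. So the reduction in
$\S$\ref{ss:main} shows that \textsc{Ehrhart Comparison} is $\Pi^0_1$-complete. It
follows that the first violating $t$ is not bounded by any computable function of the
input. It also follows that, if ZFC is consistent, some true inequality $f_P\ge f_Q$
in dimension $8$ cannot be proved in ZFC.

\subsection{}
The dimension $8$ is twice the degree of the polynomial~\eqref{eq:G}. We do not know
whether Theorem~\ref{th:main} holds for $2\le d\le7$. In the plane there is no room
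to multiply two ceiling sums, which suggests the following.

\begin{conj}
\textsc{Ehrhart Comparison} is decidable for $\K$-polygons.
\end{conj}

\subsection{}
The proof of Theorem~\ref{th:fluct} works over every real number field other than
$\Q$. That $\K$ is quadratic is used only in Lemma~\ref{l:alpha}, where one block of
partial quotients has to recur. Theorem~\ref{th:main} trivially extends to real
number fields with a quadratic subfield, but our argument says nothing about
$\Q(\sqrt[3]{2})$.

\begin{conj}
Over every real number field other than $\Q$, \textsc{Ehrhart Comparison} is
undecidable in some fixed dimension.
\end{conj}

\end{document}
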